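# Upgrading with Optimal Power Law by Rounding to Squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** A channel with $q$ input letters is to be replaced by an upgraded channel with at most $L$ output letters. Ordentlich and Tal showed that this can be done efficiently while raising the mutual information by at most $128(q-1)\lfloor L^{1/(q-1)}\rfloor^{-2}$, where the power of $L$ is optimal. We give a short, direct proof. We scale each column of the joint distribution and round its entries, without bias, to perfect squares. The bound follows because the variance of this rounding never exceeds its mean. The argument needs no reduction to binary inputs, no greedy iteration and no sphere packing. It lowers the constant to $16$ and makes the running time polynomial in $q$. We also give a short proof of the theorem for the particular distribution that Ordentlich and Tal construct.

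## I. Introduction

The synthetic channels underlying Arıkan's polar codes [1] have exponentially many output letters. Tal and Vardy [2] made code construction tractable by replacing them with degraded and upgraded channels over small alphabets. Degrading certifies that a channel is reliable. Upgrading certifies that it is noisy, as is required in lossy compression and in coding for asymmetric and wiretap channels.

Suppose there are $q$ input letters and we may use $L$ output letters. Pereg and Tal [3] upgraded any such channel with an increase of $O(L^{-1/(q-1)})$ in mutual information. Kartowsky and Tal [4] showed that an increase of $\Omega(L^{-2/(q-1)})$ can be unavoidable, and that the 'greedy-split' algorithm matches this order when $q=2$. Ordentlich and Tal [5, Theorem 2] matched it for every $q$. Adapting an idea from [6], they reduce the problem to $q-1$ binary problems through a 'one-hot' representation of the input. They then analyze greedy-split by a sphere-packing argument. We know of no other proof of the optimal power law for upgrading when $q>2$.

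Our main contribution is a proof that treats all $q$ in one step. The key idea is to let each new output letter be an *unnormalized* vector. Its entries are not tied together by a sum constraint, so each can be rounded on its own, and one scalar identity bounds the cost. As a secondary contribution, we shorten the analysis of the one-hot algorithm itself. The two proofs are independent of each other, and neither relies on a result from the papers cited here.

Several ingredients have precedents. Mean-preserving splitting of a letter is the basic upgrading operation in [2], [4]. The closest work to ours is by Zhao and Li [7]. For binary-input symmetric channels, they round crossover probabilities without bias to a fixed angular grid, and a shifted version of that grid gives the sharp leading constant. For degrading, Salek and Smith [8] give a deterministic quantizer whose size and error have a form similar to ours. Scaling by the largest entry followed by unbiased rounding is used in gradient compression [9], as are non-uniform rounding levels [10]. Our addition is to show that such a rounding, with square levels, gives an exact upgrade of an arbitrary channel with the optimal power law.

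Sections II and III fix the problem. Section IV presents the algorithm and the main theorem, which is proved in Section V. Section VI treats the one-hot algorithm.

## II. Setting

Let $\mathcal X=\{1,\dots,q\}$ with $q\ge2$, and let $\mathcal Y$ be finite. An input distribution and a channel from $\mathcal X$ to $\mathcal Y$ are specified together by a joint distribution $P_{X,Y}$. Letters of probability zero are discarded.

We are also given an integer $L\ge q$, and we put
$$\Lambda=\lfloor L^{1/(q-1)}\rfloor .$$
The assumption $L\ge q$ is necessary, since a noiseless channel has no upgrade with fewer than $q$ letters. It covers the whole range $\Lambda\ge2$ in which the algorithm of [5] is defined.

Logarithms are natural. Running times count arithmetic operations, comparisons and memory accesses. A distribution is output as the list of its nonzero entries.

## III. Markov Chain Representation

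Following [5], an *upgrade* of $P_{X,Y}$ is a distribution $P^*_{X,Z,Y}$ on $\mathcal X\times\mathcal Z\times\mathcal Y$ whose $(X,Y)$-marginal is $P_{X,Y}$ and under which $X-Z-Y$ is a Markov chain. The upgraded channel is $P^*_{Z|X}$. The *cost* of the upgrade is
$$I(X;Z)-I(X;Y)=H(X|Y)-H(X|Z)=I(X;Z|Y),$$
where the last equality uses $H(X|Z)=H(X|Z,Y)$. We seek an upgrade of small cost with $|\mathcal Z|\le L$.

## IV. The Algorithm

### A. Rounding a Single Number

Let $U$ be uniform on $[0,1)$. For a real number $t\ge0$, put $k=\lfloor\sqrt t\rfloor$ and
$$\rho(t)=\begin{cases}(k+1)^2 & \text{if } U<\dfrac{t-k^2}{2k+1},\\[2mm] k^2&\text{otherwise.}\end{cases}\tag{1}$$
This rounding leaves perfect squares unchanged, and it satisfies
$$\mathbb E\,\rho(t)=t,\qquad \operatorname{Var}\rho(t)=(t-k^2)\big((k+1)^2-t\big)=t-(t-k^2-k)^2\le t.\tag{2}$$

### B. Upgrading a General Channel

If $|\mathcal Y|\le L$, return $Z=Y$. Otherwise, if $\Lambda\le2$, return $Z=X$. Outside these two trivial cases, let $n=\lfloor(\Lambda-1)/2\rfloor\ge1$, so that
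$$2n+1\le\Lambda\le4n,\tag{3}$$
and perform three steps.

1. **Scale.** Write $P_{X,Y}(x,y)=\lambda_y\,t_{x,y}$, where $\lambda_y=n^{-2}\max_xP_{X,Y}(x,y)$. Thus $\max_x t_{x,y}=n^2$ for every $y$.
2. **Round.** Let $R(\cdot|y)$ be the distribution of the vector $\big(\rho(t_{1,y}),\dots,\rho(t_{q,y})\big)$, with the same $U$ in all coordinates. It is supported on
$$\mathcal Z=\big\{z\in\{0,1,4,\dots,n^2\}^q:\ \max_x z_x=n^2\big\}.$$
3. **Output** the array below, where $z_x$ denotes entry $x$ of $z$:
$$P^*_{X,Z,Y}(x,z,y)=z_x\,\lambda_y\,R(z|y).\tag{4}$$

The algorithm is deterministic, since $U$ serves only to define $R$.

**Theorem 1.** *For every $P_{X,Y}$ and $L\ge q$, the algorithm returns a probability distribution $P^*_{X,Z,Y}$ with marginal $P_{X,Y}$, under which $X-Z-Y$ is a Markov chain, $Z$ takes at most $L$ values, and*
$$I(X;Z)-I(X;Y)\le16\,(q-1)\,\lfloor L^{1/(q-1)}\rfloor^{-2}.$$
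*Both $P^*_{X,Z,Y}$ and $P^*_{X,Z}$ can be computed in $O\big(q|\mathcal Y|(\log|\mathcal Y|+q)\big)$ operations.*

For comparison, [5, Theorem 2] has the constant $128$ and the running time $O\big(q|\mathcal Y|(\log|\mathcal Y|+q2^{q-1})\big)$.

## V. Proof of Theorem 1

### A. Informal Explanation

To upgrade is to write every column $P_{X,Y}(\cdot,y)$ as a nonnegative combination of vectors from one short list. Unbiased rounding does exactly this. For example, with $q=3$ and $n=2$,
$$(4,2,\tfrac12)=\tfrac13(4,4,1)+\tfrac16(4,1,1)+\tfrac12(4,1,0).$$
The scaling pins one coordinate, so the list has order $n^{q-1}$ members. The cost of rounding an entry is controlled by its variance divided by its mean. Near $t$, consecutive squares are about $2\sqrt t$ apart, which keeps this ratio bounded all the way down to zero.

### B. Formal Proof

**Claim 2.** *The array (4) is an upgrade of $P_{X,Y}$.*

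*Proof.* It is nonnegative, and its sum over $z$ is $\lambda_y\,\mathbb E\rho(t_{x,y})=P_{X,Y}(x,y)$. Hence it is a distribution with the required marginal. For fixed $z$ it is a function of $x$ times a function of $y$, so $X$ and $Y$ are independent given $Z$. ∎

**Claim 3.** *We have $|\mathcal Z|\le L$.*

*Proof.* By the binomial theorem and (3),
$$|\mathcal Z|=(n+1)^q-n^q=\sum_{j=0}^{q-1}(n+1)^jn^{q-1-j}\le(2n+1)^{q-1}\le L.\qquad∎$$

**Lemma 4.** *Under (4), $I(X;Z|Y)\le(q-1)/n^2$.*

*Proof.* Whenever $t_{x,y}>0$, we have $P^*(z|x,y)=R(z|y)\,z_x/t_{x,y}$. Therefore
$$
\begin{aligned}
I(X;Z|Y)&=\mathbb E\log\frac{P^*(Z|X,Y)}{P^*(Z|Y)}
\overset{(a)}{\le}\mathbb E\log\frac{P^*(Z|X,Y)}{R(Z|Y)}
\overset{(b)}{\le}\mathbb E\,\frac{Z_X}{t_{X,Y}}-1\\
&\overset{(c)}{=}\sum_{x,y:\,t_{x,y}>0}\lambda_y\left(\frac{\mathbb E[\rho(t_{x,y})^2]}{t_{x,y}}-t_{x,y}\right)
=\sum_{x,y:\,t_{x,y}>0}\lambda_y\,\frac{\operatorname{Var}\rho(t_{x,y})}{t_{x,y}} .
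\end{aligned}
$$
The two sides of (a) differ by the divergence $D(P^*_{Z|Y}\|R\,|\,P_Y)\ge0$. Step (b) is $\log u\le u-1$. Step (c) uses (4) and $\sum_{x,y}\lambda_yt_{x,y}=1$.

By (2), each ratio in the last sum is at most $1$. For each $y$, at least one ratio is $0$, because the entry $n^2$ is already a square. The sum is thus at most $(q-1)\sum_y\lambda_y$, and $\lambda_y\le P_Y(y)/n^2$. ∎

*Proof of Theorem 1.* The two trivial cases use at most $L$ letters and $O(q|\mathcal Y|)$ operations. Their cost is at most $\log q\le q-1$ when $\Lambda\le2$, and $0$ when $Z=Y$. In the remaining case, Claims 2 and 3, Lemma 4 and $n\ge\Lambda/4$ give everything except the running time.

Since $n<L<|\mathcal Y|$, binary search finds each $\lfloor\sqrt{t_{x,y}}\rfloor$ in $O(\log|\mathcal Y|)$ operations. For fixed $y$, at most $q-1$ of the thresholds in (1) are nonzero. They cut $[0,1)$ into at most $q$ intervals, on each of which the rounded vector is constant. So $R(\cdot|y)$ and the corresponding entries of (4) can be listed in $O(q^2)$ operations.

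To obtain $P^*_{X,Z}$, radix sort the at most $q|\mathcal Y|$ listed pairs $(z,y)$ by the $q$ digits $\sqrt{z_x}\in\{0,\dots,n\}$, and add the entries that share the same $(x,z)$. This takes $O(q^2|\mathcal Y|)$ operations. ∎

## VI. A Short Analysis of the One-Hot Algorithm

Theorem 1 provides all the guarantees of [5, Theorem 2]. That theorem is phrased for one particular distribution, however, so we also prove it in that literal form. Throughout this section $\Lambda\ge2$, and $h$ is the binary entropy function.

### A. The Binary Case

We recall greedy-split [2], [4]. For an input in $\{0,1\}$, name each output letter by its posterior probability of input $1$. Letters with equal posteriors are merged, at no cost. Let the current letters be $p_0<\dots<p_{k+1}$, with probabilities $w_0,\dots,w_{k+1}$.

*Splitting* an interior letter $p_j$ replaces it by the random letter $V\in\{p_{j-1},p_{j+1}\}$ of mean $p_j$. This lowers the conditional entropy of the input by
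$$c_j=w_j\big(h(p_j)-\mathbb Eh(V)\big).$$
Greedy-split performs a cheapest split until at most $\Lambda$ letters remain. By induction, each original letter is at all times spread over at most two adjacent surviving letters, with its mean preserved.

**Lemma 5.** *The total cost of greedy-split is at most $96\Lambda^{-2}$.*

The proof bounds divergence by $\chi^2$, as is also done in [5], and then averages over the possible splits, in the spirit of [11].

*Proof.* Write $(a,p,b)=(p_{j-1},p_j,p_{j+1})$. The analogue of (2) is
$$\frac{\operatorname{Var}V}{p}=\frac{(p-a)(b-p)}{p}=a+b-p-\frac{ab}{p}\le(\sqrt b-\sqrt a)^2 .$$
Applied to $1-V$, it gives $\operatorname{Var}V/(1-p)\le(\sqrt{1-a}-\sqrt{1-b})^2$. Let $s(u)=\sqrt u-\sqrt{1-u}$ and $d_j=s(b)-s(a)$. Using $\log u\le u-1$ and then these two bounds,
$$h(p)-\mathbb Eh(V)=\mathbb E\Big[V\log\frac Vp+(1-V)\log\frac{1-V}{1-p}\Big]\le\frac{\operatorname{Var}V}{p}+\frac{\operatorname{Var}V}{1-p}\le d_j^2 .$$

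Since $s$ increases from $-1$ to $1$, we have $\sum_{j=1}^kd_j\le4$. Also $\sum_{j=1}^kw_j\le1$. The AM–GM inequality now gives
$$\min_jc_j\le\Big(\prod_{j=1}^kw_jd_j^2\Big)^{1/k}\le\frac1k\Big(\frac4k\Big)^2=\frac{16}{k^3}.$$
A split is made only when $k\ge\Lambda-1$. Hence the total cost is at most
$$\sum_{k\ge\Lambda-1}\frac{16}{k^3}\le\frac{16}{(\Lambda-1)^3}+\frac{8}{(\Lambda-1)^2}\le\frac{96}{\Lambda^2}.\qquad∎$$

### B. The General Case

For $1\le i<q$, the algorithm of [5] runs greedy-split on the distribution of $(\mathbb 1_{\{X=i\}},Y)$ given $X\ge i$. In this binary problem, the posterior of $y$ is
$$r_i(y)=\mathbb P(X=i\mid X\ge i,\,Y=y).$$
The run spreads $y$ over the surviving letters according to a distribution $\beta_i(\cdot|y)$ of mean $r_i(y)$. Let $\Delta_i$ be its total cost. If $\mathbb P(X\ge i,Y=y)=0$, take $r_i(y)$ to be any surviving letter and $\beta_i(\cdot|y)$ to be the point mass there.

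For $z\in[0,1]^{q-1}$, let $\pi(z)$ be the distribution of the index of the first success in independent trials with success probabilities $z_1,\dots,z_{q-1}$ and $z_q=1$. That is, $\pi_x(z)=z_x\prod_{j<x}(1-z_j)$. This is the product of the factors $\gamma^{(i)}$ in [5], so the distribution constructed there is
$$P^*_{X,Z,Y}(x,z,y)=P_Y(y)\Big(\prod_{i<q}\beta_i(z_i|y)\Big)\pi_x(z).\tag{5}$$

**Theorem 6** ([5, Theorem 2], with $96$ in place of $128$). *The array (5) is an upgrade of $P_{X,Y}$ with at most $L$ letters and cost at most $96(q-1)\Lambda^{-2}$. It and its $(X,Z)$-marginal can be computed in $O\big(q|\mathcal Y|(\log|\mathcal Y|+q2^{q-1})\big)$ operations.*

*Proof.* By its form, (5) is the distribution of a Markov chain $Y-Z-X$ in which $Z$ takes at most $\Lambda^{q-1}\le L$ values. Given $Y=y$, the $Z_i$ are independent with means $r_i(y)$. Moreover, $\prod_{j<i}(1-r_j(y))=\mathbb P(X\ge i\mid Y=y)$ under $P_{X,Y}$. Hence
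$$\mathbb E[\pi_x(Z)\mid Y=y]=\pi_x(r(y))=P_{X|Y}(x|y),$$
and the marginal is correct.

The chain rule gives $H(\pi(z))=\sum_{i<q}h(z_i)\prod_{j<i}(1-z_j)$. Evaluating this at $r(Y)$ and at $Z$, and using the same independence, we get
$$
\begin{aligned}
H(X|Y)-H(X|Z)&=\sum_{i<q}\sum_y\mathbb P(X\ge i,Y=y)\Big(h(r_i(y))-\mathbb E[h(Z_i)\mid Y=y]\Big)\\
&=\sum_{i<q}\mathbb P(X\ge i)\,\Delta_i .
\end{aligned}
$$
Lemma 5 now gives the cost bound.

The binary problems are formed from tail sums in $O(q|\mathcal Y|)$ operations. A split changes only the costs of its two neighbors, so with a linked list and a heap each run takes $O(|\mathcal Y|\log|\mathcal Y|)$ operations. Each $\beta_i(\cdot|y)$ is then found by locating $r_i(y)$ among the survivors by binary search. Every $y$ gives rise to at most $2^{q-1}$ vectors $z$, each requiring $O(q)$ operations in (5). Finally, a radix sort on the ranks of $z_1,\dots,z_{q-1}$ yields the $(X,Z)$-marginal in $O(q2^{q-1}|\mathcal Y|)$ operations. ∎
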